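\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in,8.6in}]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{rmk}[subsubsection]{Remark}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\spm}{sp}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\ZZ}{\mathfrak{Z}}
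\newcommand{\UU}{\mathfrak{U}}
\newcommand{\VV}{\mathfrak{V}}
\newcommand{\WW}{\mathfrak{W}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\bbar}[1]{\overline{#1}}

\title[Formal models of universal compactifications]{Formal models of universal compactifications \\ of adic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the universal compactification of a separated morphism of quasi-paracompact analytic adic spaces, over any base with a formal model, as an inverse limit of compactified formal schemes. No Noetherian, finite type or uniformity assumption is made. This extends Kobak's theorem on quasi-compact rigid spaces over a field. We also prove his two conjectures on blow-ups of compactified formal schemes, over every non-archimedean field.
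\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Huber proved that a morphism $X\to S$ of analytic adic spaces which is separated, taut and locally of $^+$weakly finite type factors in a universal way through a partially proper morphism $\bbar X\to S$ \cite[Theorem 5.1.5]{HuEt}. This \emph{universal compactification} underlies his theory of \'etale cohomology with compact support. Already for the closed unit disc it is not a rigid space, so Raynaud's theory of formal models does not apply to it.

Kobak found a substitute. To a formal model $\XX$ of $X$ and a compactification $j\colon\XX_s\to Y$ of its special fiber he attaches the locally ringed space
\[
\XX_Y=\big(|Y|,\ j_*\Oh_\XX\times_{j_*\Oh_{\XX_s}}\Oh_Y\big),
\]
and he proves the following.

\begin{thm*}[{\cite[Theorem 3.1.3]{Ko}}]
If $X$ is a quasi-compact separated rigid space over a non-archimedean field $K$, then $(\bbar X,\Oh^+_{\bbar X})$ is the inverse limit of the spaces $\XX_Y$, taken over all pairs $(\XX,Y)$.
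\end{thm*}

Four questions are left open in \cite[\S\S3.4--3.5]{Ko}. Is there a version for morphisms? Is there one for quasi-paracompact spaces? Is $\bbar X$ the limit of the admissible blow-ups of a single formal scheme $\XX_Y$? Do any two of these formal schemes have a common blow-up? For the last two, a positive answer is conjectured there when $K$ is discretely valued.

We answer all four positively, and we remove the finite type assumption as well. Two formal models are called \emph{commensurable} if each is dominated by an admissible blow-up of the other.

\begin{thm*}[see Theorem \ref{thm:main}]
Let $X\to S$ be a separated morphism of quasi-paracompact analytic adic spaces, with a formal model $\XX_0\to\fS$. Let $\MM(\bbar X)$ be the category of pairs $(\XX,Y)$ in which $\XX$ is commensurable with $\XX_0$ and $Y$ is a compactification of $\XX_s$ over $\fS_s$ (Definition \ref{def:main}). Then $\MM(\bbar X)$ is nonempty and cofiltering, and
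\[
(\bbar X,\Oh^+_{\bbar X})\simeq\varprojlim_{(\XX,Y)\in\MM(\bbar X)}\XX_Y .
\]
Each $\XX_Y$ is itself a formal model of $\bbar X$, and its admissible blow-ups are cofinal in this system. If $X$ is quasi-compact, any two of the $\XX_Y$ have a common admissible blow-up.
\end{thm*}

Formal models are known to exist for qcqs spaces which are of finite type or uniform \cite{Bosch,AGV,Di1}. Our second result needs neither assumption, and it removes the hypothesis that $X$ has a model.

\begin{thm*}[see Theorem \ref{thm:models}]
Let $X\to S$ be a morphism of quasi-paracompact analytic adic spaces, and let $\fS$ be a formal model of $S$. If the morphism is locally of $^+$weakly finite type, then $X$ has a formal model over $\fS$. If it is an arbitrary separated morphism, then $\bbar X$ has a formal model over $\fS$, and $(\bbar X,\Oh^+_{\bbar X})$ is an inverse limit of compactified formal models of $\bbar X$.
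\end{thm*}

Over a field, separatedness and quasi-paracompactness are necessary (Proposition \ref{prop:sharp}). We also extend Raynaud's equivalence to adic spaces of $^+$weakly finite type over a field (Corollary \ref{cor:raynaud}).

The leading idea is to work with the rings of $\XX_Y$ rather than with its points. Locally, $\XX\to\XX_Y$ is given by inclusions $\nn\sA\subset\sB\subset\sA$, where $\nn$ is the ideal of the special fiber and $\sB/\nn\sA$ is finitely generated. For example, for the unit disc and $Y=\mathbf P^1$, the ring at infinity is $\sB=\Oh_K[T^{-1}]+\mathfrak m_K\Oh_K\langle T^{\pm1}\rangle$. These inclusions survive blowing up, and they can replace the finite type condition in Raynaud's arguments. In the second theorem the local models need not be commensurable on overlaps, so blow-ups alone cannot glue them. We first \emph{shrink} their structure sheaves, by the same pushout construction.

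The pushout $\XX_Y$ is Kobak's. Allowing $\XX_s\to Y$ to be an affine morphism instead of an open immersion follows Temkin \cite{Te}. Gluing by blow-ups is Raynaud's method, in the form of \cite[\S\S8.2--8.4]{Bosch}. Other related work is discussed in \S\ref{ss:raynaud} and \S\ref{ss:other}.

\subsection{Notation}\label{ss:notation}
Adic spaces are analytic and quasi-separated. An affinoid is a space $\Spa(A,A^+)$ with $A$ a complete sheafy Tate ring. Sheafiness does not depend on $A^+$, because it can be tested on standard rational covers, whose \v Cech complexes involve only $A$ (see \cite[\S1.6]{Ke}). The symbol $(L,L^+)$ denotes a non-archimedean field $L$ with a valuation ring $L^+\subset L^\circ$ of $L$, and $X(L,L^+)$ is the set of morphisms $\Spa(L,L^+)\to X$. The completed residue field at $x\in X$ is $(L_x,L_x^+)$. A locally spectral space is \emph{quasi-paracompact} if it is quasi-separated and has a locally finite cover by quasi-compact opens.

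We fix a formal scheme $\fS$ with an invertible ideal of definition $\II$. We also fix a closed subscheme $\fS_s=V(\nn)$ of $V(\II)$ with the same underlying space. The basic example is $\fS=\Spf\Oh_K$ with $\nn=\mathfrak m_K$, so that $\fS_s$ is the spectrum of the residue field $\kappa$.

All formal schemes, including $\fS$, are assumed quasi-paracompact, adic over $\fS$ and $\II$-torsion-free, and their morphisms are over $\fS$. We only use affine opens $\Spf\sA$ lying over an affine open $\Spf\sR\subset\fS$ on which $\II=(\varpi)$. We require the Tate rings $\sA[1/\varpi]$ to be sheafy.\footnote{This can be checked on a cover by affines. A rational localization of $\sA[1/\varpi]$ has the form $\sC[1/\varpi]$ for a complete torsion-free $\sA$-algebra $\sC$. So, given a finite cover of $\Spf\sA$ by principal opens with sheafy Tate rings, the sheaf property on $\Spf\sC$ expresses the structure presheaf as an equalizer of sheaves.} The special fiber of $\XX$ is $\XX_s=\XX\times_\fS\fS_s$. We call $\XX$ \emph{locally of finite type} if the rings $\sA$ are topologically finitely generated over $\sR$.

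\section{Preliminaries}

The material of this section is well known under finiteness assumptions. We give proofs because we need it without them.

\subsection{Spectral spaces}
The constructible topology of a spectral space is compact. Pro-constructible subsets are quasi-compact, and they are preserved by images and preimages under spectral maps. The closure of a pro-constructible subset consists of the specializations of its points. See \cite[Tag 08YF]{Stacks}.

A \emph{chain cover} of a space is a cover by quasi-compact opens $(T_n)_{n\ge0}$, possibly empty, such that $T_n\cap T_m=\emptyset$ for $|n-m|\ge2$.

\begin{lemma}\label{lem:top}
Let $T$ be a quasi-separated locally spectral space.
\begin{enumerate}[(a)]
\item $T$ is quasi-paracompact if and only if it has a locally finite cover by quasi-compact closed subsets. In that case quasi-compact subsets have quasi-compact closures.
\item Suppose that $T$ is quasi-paracompact, and fix a basis of quasi-compact opens. Then $T$ is a disjoint union of open subspaces, each having a chain cover by finite unions of members of the basis.
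\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $(U_i)$ be a locally finite cover by quasi-compact opens. A quasi-compact subset meets finitely many $U_i$, and its closure lies in their union. Hence $(\bbar{U_i})$ is a locally finite cover by quasi-compact closed sets.

Conversely, let $(F_i)$ be such a cover. Choose a quasi-compact open $N_i\supset F_i$ avoiding the closed set $\bigcup_{F_k\cap F_i=\emptyset}F_k$. If $N_i$ meets $N_j$, then some $F_k$ meets both $F_i$ and $F_j$. So $N_i$ meets only finitely many $N_j$.

(b) Choose a locally finite cover by members of the basis, and form the graph in which two members are joined if they meet. Each vertex has finitely many neighbors. In each connected component fix a vertex, and let $T_n$ be the union of the members at distance $n$ from it.
\end{proof}

\subsection{Universal compactifications}
The generalizations of a point $x$ of an adic space form a chain, indexed by the valuation rings between $L_x^+$ and $L_x^\circ$. The last of them has rank one.

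\begin{definition}
Let $X\to S$ be a morphism of adic spaces.
\begin{enumerate}[(a)]
\item It is \emph{separated} (resp.\ has \emph{unique lifting}) if for all $(L,L^+)$ the map
\[
X(L,L^+)\to X(L,L^\circ)\times_{S(L,L^\circ)}S(L,L^+)
\]
is injective (resp.\ bijective).
\item It is \emph{locally $^+$finite} if $X$ is covered by affinoids $\Spa(D,D^+)$, each mapping to an affinoid open $\Spa(R,R^+)\subset S$, such that $D^+$ is the integral closure of $R^+[E\cup D^{\circ\circ}]$ in $D$ for a finite set $E$.
\item It is \emph{partially proper} if it is locally $^+$finite and has unique lifting.
\end{enumerate}
A \emph{universal compactification} of $X$ over $S$ is an initial object $X\to\bbar X$ among $S$-morphisms from $X$ to partially proper spaces over $S$.
\end{definition}

The condition in (b) is preserved by rational localization of the source and of the base. It is Huber's condition ``locally of $^+$weakly finite type'' without the requirement that $D$ be topologically of finite type over $R$. For morphisms locally of $^+$weakly finite type, our notions of separatedness and partial properness agree with his, by the valuative criteria of \cite[\S1.3]{HuEt}.

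\begin{definition}
A morphism $j\colon X\to Z$ is a \emph{vertical extension} if $Z$ is covered by affinoids $\Spa(A,A^+)$ over which $j$ has the form $\Spa(A,A')\to\Spa(A,A^+)$ with $A^+\subset A'$.
\end{definition}

Rational subsets of such affinoids have the same property. Therefore $\Oh_Z=j_*\Oh_X$, and $j$ stays a vertical extension over any open subset of $Z$. The map $j$ is quasi-compact, and it identifies $X$ with a subspace of $Z$ that contains all points of rank one.

\begin{lemma}[{cf.\ \cite[Lemma 5.1.7]{HuEt}}]\label{lem:ext}
Let $X\to Z$ be a vertical extension over $S$.
\begin{enumerate}[(a)]
\item If an open $U\subset X$ contains all generalizations of $z\in Z$ that lie in $X$, then $N\cap X\subset U$ for some open neighborhood $N$ of $z$.
\item Every $S$-morphism $h\colon X\to Q$ with $Q$ partially proper over $S$ extends uniquely to an $S$-morphism $Z\to Q$.
\end{enumerate}
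In particular, if $Z$ is partially proper over $S$, then $Z=\bbar X$.
\end{lemma}
\begin{proof}
(a) As $N$ runs over the quasi-compact open neighborhoods of $z$, the sets $(N\cap X)\setminus U$ form a cofiltered family of pro-constructible sets with empty intersection. So one of them is empty.

(b) For $z\in Z$, let $\lambda\in Q(L_z,L_z^+)$ be the unique lift, over $S$, of the image under $h$ of the rank one generalization of $z$. Let $q$ be the image of the closed point under $\lambda$. Any extension of $h$ sends $z$ to $q$. Since $\Oh_Z=j_*\Oh_X$, this gives uniqueness over every open subset of $Z$. It remains to extend $h$ near $z$.

Choose a neighborhood $V=\Spa(D,D^+)$ of $q$, together with $(R,R^+)$ and $E$ as in the definition. By uniqueness of lifts, $\lambda$ agrees with $h$ at each generalization of $z$ lying in $X$. So all these points lie in $h^{-1}(V)$. By (a), $z$ has an affinoid neighborhood $N$ over $\Spa(R,R^+)$ with $h(N\cap X)\subset V$. We obtain a continuous $R$-algebra map $D\to\Oh_X(N\cap X)=\Oh_Z(N)$.

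The composite $D\to L_z$ is the map given by $\lambda$, so $|e(z)|\le1$ for $e\in E$. After shrinking $N$, the set $E$ maps to $\Oh_Z^+(N)$. So do $R^+$ and $D^{\circ\circ}$, and hence so does $D^+$. This gives the extension $N\to V$.
\end{proof}

For $U=\Spa(A,A^+)$ over $S=\Spa(R,R^+)$, the lemma gives $\bbar U=\Spa(A,A^{\min})$, where $A^{\min}$ is the integral closure of $R^+[A^{\circ\circ}]$. The general case follows by Huber's gluing method.

\begin{prop}\label{prop:exist}
Let $X\to S$ be a separated morphism of quasi-paracompact adic spaces. Then $\bbar X$ exists, it is quasi-paracompact, and $X\to\bbar X$ is a vertical extension.

Moreover, choose an affinoid cover $(S_k)$ of $S$ and a locally finite affinoid cover of each $X_{S_k}$. Then, locally on $\bbar X$, the map $X\to\bbar X$ is the restriction of $U\to\bbar U$ to an open subset of $\bbar U$, where $U$ is a member of the cover of some $X_{S_k}$ and $\bbar U$ is formed over $S_k$.
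\end{prop}
\begin{proof}
First let $S=\Spa(R,R^+)$, and let $(U_i)$ be a locally finite affinoid cover of $X$. Let $\Sigma$ be the set of pairs $(x,V)$, where $x\in X$ has rank one and $V\subset L_x^\circ$ is a valuation ring of $L_x$ containing the image of $R^+$. Call $(x,V')$ a generalization of $(x,V)$ if $V'\supset V$. By separatedness, $X$ is a subset of $\Sigma$. For an affinoid open $U\subset X$, the set underlying $\bbar U$ is $\{(x,V):x\in U\}$. Put
\[
O_i=\{z\in\bbar{U_i}:\text{ every generalization of $z$ that lies in $X$ lies in }U_i\}.
\]
Then $O_i\cap X=U_i$.

The sets $O_i$ cover $\Sigma$. Indeed, the generalizations of $(x,V)$ in $X$ form a chain, which is covered by the finitely many $U_i$ containing $x$. These are stable under generalization, so one of them contains the whole chain.

Next we show that $O_i$ is open in $\bbar{U_i}$. Cover $U_i\cap U_j$ by finitely many affinoids $W$. Then $\bbar{U_i}\cap\bbar{U_j}$ is the union of the sets $\bbar W$, and the maps from $\bbar W$ to $\bbar{U_i}$ and $\bbar{U_j}$ are spectral. Hence
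\begin{equation}\label{eq:procon}
\text{if $C\subset\bbar{U_j}$ is pro-constructible, then so is $C\cap\bbar{U_i}\subset\bbar{U_i}$.}
\end{equation}
Apply this to $C=U_j\setminus U_i$, for the finitely many $j$ such that $U_j$ meets $U_i$. We find that $(X\setminus U_i)\cap\bbar{U_i}$ is pro-constructible. Its set of specializations is therefore closed, and this set is $\bbar{U_i}\setminus O_i$.

Let $z\in O_i\cap O_j$. By Lemma \ref{lem:ext}(a), $z$ has an open neighborhood $N\subset O_i$ with $N\cap U_i\subset U_j$. Then $N\subset O_j$. So $O_i\cap O_j$ is open in $O_i$, and it is a vertical extension of $U_i\cap U_j$. By Lemma \ref{lem:ext}(b), the inclusion $U_i\cap U_j\to\bbar{U_j}$ extends to a morphism on this open subspace of $O_i$, and this morphism is the identity on points of $\Sigma$. By uniqueness these morphisms form a gluing datum. We obtain an adic space $\bbar X$ with underlying set $\Sigma$. It is a locally $^+$finite vertical extension of $X$, and it is quasi-separated by \eqref{eq:procon}.

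Consider a lifting problem for $(L,L^+)$ whose rank one point has image $x$. Any solution sends the closed point to $(x,L^+\cap L_x)$. If this point lies in $O_i$, the solutions in $\bbar X$ are the same as the solutions in $\bbar{U_i}$. So there is exactly one, and $\bbar X$ is partially proper.

For general $S$, the spaces $X_{S_k}$ are quasi-paracompact. Their compactifications over $S_k$ glue by Lemma \ref{lem:ext}, and the result is a partially proper vertical extension $\bbar X$ of $X$.

It remains to prove quasi-paracompactness. Let $U\subset X$ be a quasi-compact open. Its closure $F$ in $\bbar X$ consists of the points whose rank one generalization lies in $U$. By Lemma \ref{lem:top}(a) for $S$, the image of $F$ is covered by finitely many $S_k$. Write $U_{S_k}$ as a finite union of affinoids $W$. Then the part of $F$ over $S_k$ is the union of the images of the morphisms $\bbar W\to\bbar X$. Hence $F$ is quasi-compact. As $U$ runs through a locally finite cover of $X$, the sets $F$ form a locally finite cover of $\bbar X$, because $X\to\bbar X$ is quasi-compact. We conclude by Lemma \ref{lem:top}(a).
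\end{proof}

Under Huber's hypotheses, the local description shows that $\bbar X$ is locally of $^+$weakly finite type. So it coincides with his compactification.

\subsection{Formal models and the specialization map}
The \emph{generic fiber} $\XX_\eta$ of a formal scheme $\XX$ is glued from the affinoids $\Spa(\sA[1/\varpi],\sA^+)$, where $\sA^+$ is the integral closure of $\sA$ in $\sA[1/\varpi]$. From now on $S=\fS_\eta$. A \emph{model} of an adic space $X$ over $S$ is a formal scheme $\XX$ with an $S$-isomorphism $\XX_\eta\simeq X$. There is a quasi-compact morphism of locally ringed spaces $\spm\colon(X,\Oh_X^+)\to\XX$, and $X(L,L^+)$ is the set $\XX(L^+)$ of adic morphisms $\Spf L^+\to\XX$.

The map $\spm$ is surjective. Indeed, an open prime $\mathfrak p\subset\sA$ contains a prime $\mathfrak q\not\ni\varpi$, since $\varpi$ is a nonzerodivisor. The $\varpi$-adic completion of a valuation ring dominating $(\sA/\mathfrak q)_{\mathfrak p}$ gives a point over $\mathfrak p$. Since also $\Oh_\XX\subset\spm_*\Oh_X^+$, the functor $\XX\mapsto\XX_\eta$ is faithful.

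A morphism of schemes has \emph{unique lifting} if it satisfies the existence and uniqueness parts of the valuative criterion for all valuation rings.

\begin{lemma}\label{lem:val}
The morphism $\XX_\eta\to S$ has unique lifting if and only if $\XX_s\to\fS_s$ does.
\end{lemma}
\begin{proof}
Let $L^+\subset L'\subset L^\circ$ be valuation rings of $L$. Let $k'$ be the residue field of $L'$, and let $V\subset k'$ be the image of $L^+$. Then $L^+=L'\times_{k'}V$. Working in an affine open containing the image of the closed point, we get
\begin{equation}\label{eq:comp}
\XX(L^+)=\XX(L')\times_{\XX_s(k')}\XX_s(V),
\end{equation}
and likewise for $\fS$. The case $L'=L^\circ$ proves the ``if'' part.

For the converse, take a lifting problem for $\XX_s\to\fS_s$ with valuation ring $V$, whose generic point maps to $y\in\XX_s$. The problem and all its solutions factor through $V\cap\kappa(y)$, so the set of solutions depends only on this ring. Choose a point of $\XX(L')$ whose closed point maps to $y$. Extending $V\cap\kappa(y)$ to $k'$, we may assume that $V$ is a valuation ring of $k'$. Let $L^+$ be its preimage in $L'$.

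By \eqref{eq:comp} the data define a point $s\in\fS(L^+)$, and the solutions correspond to the points of $\XX(L^+)$ over $s$ that extend the chosen $L'$-point. Exactly one point of $\XX(L^+)$ over $s$ extends the underlying $L^\circ$-point. Its restriction to $L'$ is the chosen one, by uniqueness of lifts for $(L,L')$.
\end{proof}

\subsection{Admissible blow-ups}\label{ss:blowups}
An ideal $\JJ\subset\Oh_\XX$ is \emph{admissible} if it is locally given by a finitely generated open ideal $J\subset\sA$. The \emph{blow-up} $\Bl_\JJ\XX$ is covered by the formal spectra of the completions $\sA\langle J/g\rangle$ of the rings $\sA[J/g]\subset\sA[1/g]$, for $g\in J$. Blow-ups of formal schemes are always taken along admissible ideals.

We use three standard facts (see \cite[Chapter II, \S1.1]{FK} and \cite[\S4]{Di1}). A morphism $\VV\to\XX$ factors through $\Bl_\JJ\XX$, necessarily uniquely, if and only if $\JJ\Oh_\VV$ is invertible. Blow-ups do not change the generic fiber. Over a quasi-compact $\XX$, a composite of blow-ups is a blow-up.

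\begin{lemma}\label{lem:ideals}
Let $(\UU_i)$ be a locally finite family of quasi-compact opens of $\XX$, with an admissible ideal $\JJ_i$ on each $\UU_i$. Then the $\JJ_i$ extend to admissible ideals on $\XX$ in such a way that, locally, all but finitely many are the unit ideal. Their product is admissible, and over $\UU_i$ its blow-up dominates $\Bl_{\JJ_i}\UU_i$.
\end{lemma}
\begin{proof}
Fix a locally finite cover $(\VV_k)$ of $\XX$ by quasi-compact opens. Let $\VV$ be the union of the $\VV_k$ that meet $\UU_i$, and let $\VV'$ be the union of the others. Both $\VV$ and $\VV\cap\VV'$ are quasi-compact. Consider the ideal on $\UU_i\sqcup(\VV\cap\VV')$ that is $\JJ_i$ on the first piece and the unit ideal on the second. Working modulo a power of $\II$, we extend it to an admissible ideal on $\VV$ by \cite[Tag 01PF]{Stacks}. Then we extend it by the unit ideal on $\VV'$.

The result is the unit ideal on every $\VV_k$ disjoint from $\UU_i$, which gives local finiteness. The last assertion holds because the factors of an invertible product of ideals are invertible.
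\end{proof}

A \emph{chart} of $\XX$ is an affine open of a blow-up of $\XX$. It is a chart \emph{at} $x$ if its generic fiber contains $x$. By the lemma and the fact on composites, a chart of a quasi-compact open in a blow-up of $\XX$ is a chart of $\XX$. A rational subset of $(\Spf\sC)_\eta$ is the generic fiber of some $\Spf\sC\langle J/g\rangle$. We deduce the following, where $X=\XX_\eta$.
\begin{enumerate}
\item[(C1)] Generic fibers of charts form a basis of $X$, stable under passing to rational subsets. In particular, every affinoid open of $X$ is covered by rational subsets that are generic fibers of charts.
\item[(C2)] Every quasi-compact open $U\subset X$ is the generic fiber of an open in a blow-up of $\XX$. (Blow up the product of the ideals of finitely many charts.) We denote any such model of $U$ by $\XX|_U$.
\item[(C3)] If $\Spf\sC$ is a chart at $x$ and $a_1,\dots,a_r\in\sC[1/\varpi]$ satisfy $|a_i(x)|\le1$, then $\Spf\sC\langle a_1,\dots,a_r\rangle$ is a chart at $x$. (Blow up $(\varpi^n,\varpi^na_1,\dots,\varpi^na_r)$ for large $n$.)
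\end{enumerate}

\begin{prop}[{cf.\ \cite[Theorem 8.1.2]{Bh}, \cite[\S4]{Di1}}]\label{prop:limit}
If $\XX$ is a model of $X$, then $(X,\Oh_X^+)$ is the inverse limit of the blow-ups of $\XX$ in locally ringed spaces.
\end{prop}
\begin{proof}
By Lemma \ref{lem:ideals} we may assume $\XX$ affine. The fibers of the specialization maps are nonempty and pro-constructible, so $X$ surjects onto the limit. By (C2), every quasi-compact open of $X$ is the preimage of an open of the limit. As $X$ is $T_0$, the map is a homeomorphism. The stalk of the limit at $x$ is the colimit of the rings $\sC$ of charts at $x$. It maps isomorphically to $\Oh_{X,x}^+$ by (C1), (C3) and the inclusions $\sC\subset\sC[1/\varpi]$.
\end{proof}

An $S$-morphism $\varphi\colon\VV_\eta\to\ZZ_\eta$ is \emph{formal} if it is induced by a morphism from a blow-up of $\VV$ to $\ZZ$.

\begin{lemma}\label{lem:formal}
Suppose that for every $v\in\VV_\eta$ there are a chart $\Spf\sC$ at $v$ and an affine open $\Spf\sB\subset\ZZ$ such that
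\begin{enumerate}[(i)]
\item $\varphi$ maps $(\Spf\sC)_\eta$ into $(\Spf\sB)_\eta$, and
\item $\sB$ is topologically finitely generated over a subring that $\varphi^*$ maps into $\sC$.
\end{enumerate}
Then $\varphi$ is formal.
\end{lemma}
\begin{proof}
The finitely many generators have absolute value at most $1$ at $v$. By (C3) we may assume that $\varphi^*\sB\subset\sC$, so that $\varphi$ is induced on the chart by a morphism to $\ZZ$. Take a locally finite cover of $\VV$ by quasi-compact opens $\VV_k$. The generic fiber of $\VV_k$ is covered by finitely many such charts. Let $\JJ_k$ be the product of their ideals, restricted to $\VV_k$. Lemma \ref{lem:ideals} gives a blow-up of $\VV$ on which $\varphi$ is locally induced by morphisms to $\ZZ$. These glue by faithfulness.
\end{proof}

It follows that being formal is local on the source, is stable under composition, and is automatic if $\ZZ$ is locally of finite type. For two models of the same space we write $\XX_1\succeq\XX_2$ if the identity $\XX_{1,\eta}\to\XX_{2,\eta}$ is formal. They are \emph{commensurable} if also $\XX_2\succeq\XX_1$. This is an equivalence relation, and it can be checked on the restrictions to a cover by quasi-compact opens.

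\section{Compactified formal models}

\subsection{Statement of the main theorems}

\begin{definition}\label{def:main}
A \emph{pair} $(\XX,Y)$ consists of a formal scheme $\XX$, a quasi-paracompact $\fS_s$-scheme $Y$, and an affine schematically dominant $\fS_s$-morphism $j\colon\XX_s\to Y$. A morphism of pairs consists of compatible morphisms $\XX'\to\XX$ and $Y'\to Y$. The \emph{pushout} of a pair is
\[
\XX_Y=\big(|Y|,\ j_*\Oh_\XX\times_{j_*\Oh_{\XX_s}}\Oh_Y\big).
\]
The pair is a \emph{compactified formal scheme}, and $Y$ is a \emph{compactification} of $\XX_s$, if $Y\to\fS_s$ is locally of finite type and has unique lifting. The pair is \emph{strict} if $\XX$ is locally of finite type and $j$ is an open immersion.
\end{definition}

If $\XX$ is quasi-compact, then so is $Y$ by Lemma \ref{lem:top}(a). In that case a compactification is proper over $\fS_s$.

The pushout is a formal scheme (Appendix \ref{app}). Over an affine open $\Spec B_0\subset Y$, the morphism $\XX\to\XX_Y$ has the form $\Spf\sA\to\Spf\sB$ with
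\begin{equation}\label{eq:sandwich}
\nn\sA\subset\sB\subset\sA,\qquad\sB/\nn\sA=B_0 .
\end{equation}
Thus $\sB[1/\varpi]=\sA[1/\varpi]$, and $\XX_\eta\to(\XX_Y)_\eta$ is a vertical extension. We call it the \emph{generic fiber of the pair}. A formal scheme $\XX$ will also be regarded as the pair $(\XX,\XX_s)$, whose pushout is $\XX$.

\begin{definition}
Let $\XX_0$ be a model of $X$. We write $\MM(\bbar X)$ for the category of compactified formal schemes $(\XX,Y)$ in which $\XX$ is a model of $X$ commensurable with $\XX_0$. Morphisms are required to induce the identity of $X$.
\end{definition}

\begin{thm}\label{thm:main}
Let $X$ be a quasi-paracompact adic space, separated over $S$, and let $\XX_0$ be a model of $X$.
\begin{enumerate}[(a)]
\item The category $\MM(\bbar X)$ is nonempty. For each of its objects, $\XX_Y$ is a model of the universal compactification $\bbar X$ of $X$ over $S$.
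\item The blow-ups of any one $\XX_Y$ are pushouts of objects of $\MM(\bbar X)$, and these objects are cofinal. If $X$ is quasi-compact, any two of the $\XX_Y$ have a common blow-up.
\item The category $\MM(\bbar X)$ is a cofiltering preorder, and the specialization maps induce an isomorphism of locally ringed spaces
\[
(\bbar X,\Oh_{\bbar X}^+)\xrightarrow{\ \sim\ }\varprojlim_{(\XX,Y)\in\MM(\bbar X)}\XX_Y .
\]
\item A quasi-paracompact space locally of finite type over $S$ always has models locally of finite type, and they are all commensurable. If $\XX_0$ is such a model, the strict objects are cofinal in $\MM(\bbar X)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:models}
Every quasi-paracompact adic space that is locally $^+$finite over $S$ has a model. Consequently, for a quasi-paracompact $X$ separated over $S$ the following hold.
\begin{enumerate}[(a)]
\item If $X$ is locally of $^+$weakly finite type, then Theorem \ref{thm:main} applies to $X$.
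\item In every case $\bbar X$ has a model $\ZZ_0$, and $(\bbar X,\Oh^+_{\bbar X})\simeq\varprojlim\ZZ_Y$, where $(\ZZ,Y)$ runs over the compactified formal schemes with $\ZZ$ commensurable with $\ZZ_0$.
\end{enumerate}
\end{thm}

\begin{rmk}
Let $X$ be a quasi-compact separated rigid space over $K$, with $\fS=\Spf\Oh_K$ and $\nn=\mathfrak m_K$. Our strict objects are those pairs of \cite[Definition 3.1.1]{Ko} for which the open immersion $j$ is affine. This is the case in which \cite[Appendix A]{Ko} shows the pushout to be a formal scheme. Such pairs are cofinal among all of Kobak's pairs, since blowing up the boundary $Y\setminus\XX_s$ makes $j$ affine. So parts (c) and (d) of Theorem \ref{thm:main} contain his theorem. Parts (b) and (c) prove the statements (ii) and (iii) conjectured in \cite[\S3.5]{Ko}, with no assumption on $K$.
\end{rmk}

\subsection{The generic fiber of a pushout}

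\begin{prop}\label{prop:generic}
Let $(\XX,Y)$ be a pair with $Y$ locally of finite type over $\fS_s$, and let $X\to Z$ be its generic fiber. Then $Y$ is a compactification of $\XX_s$ if and only if $Z$ is the universal compactification of $X$ over $S$.
\end{prop}
\begin{proof}
In \eqref{eq:sandwich} we have $\sB=\sR[E]+\nn\sA$ for a finite set $E$, and the elements of $\nn\sA$ are topologically nilpotent. So $Z$ is locally $^+$finite over $S$. By Lemma \ref{lem:ext}, $Z=\bbar X$ if and only if $Z\to S$ has unique lifting. The schemes $Y$ and $(\XX_Y)_s$ have the same reduction. So by Lemma \ref{lem:val}, this holds if and only if $Y\to\fS_s$ has unique lifting.
\end{proof}

\subsection{Comparison of pairs}

\begin{lemma}\label{lem:blowpair}
Let $(\XX,Y)$ be a pair with pushout $\ZZ$.
\begin{enumerate}[(a)]
\item Let $\JJ$ be an admissible ideal on $\ZZ$, and put $\ZZ'=\Bl_\JJ\ZZ$ and $\XX'=\Bl_{\JJ\Oh_\XX}\XX$. Then $\ZZ'$ is the pushout of a pair $(\XX',Y')$ over $(\XX,Y)$, and $Y'\to Y$ is proper. If $(\XX,Y)$ is strict, so is $(\XX',Y')$.
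\item Every blow-up of $\XX$ is dominated by one of the form $\XX'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Work over an affine open as in \eqref{eq:sandwich}. Let $J\subset\sB$ be the ideal and let $g\in J$. The preimage of $\Spf\sB\langle J/g\rangle$ in $\XX'$ is the locus where $g$ generates $J$, namely $\Spf\sA\langle J/g\rangle$. As an $\sA$-module, $\sA[J/g]$ is generated by monomials in elements of $J/g$. Since $\nn\sA\subset\sB$, we get
\[
\nn\,\sA[J/g]\subset\sB[J/g]\subset\sA[J/g]
\]
inside $\sA[1/g]$. The middle ring contains $\varpi\sA[J/g]$, so it is open and its $\varpi$-adic topology is the induced one. Hence the inclusions persist after completion. By Proposition \ref{prop:pushout}(c), $\ZZ'=\XX'_{Y'}$, where $Y'$ is the schematic image of $\XX'_s$ in $\ZZ'_s$.

The scheme $Y'$ is closed in $\ZZ'\times_\ZZ Y$, so it is proper over $Y$. If the pair is strict, then $\XX$ is open in $\ZZ$ and $\XX'$ is its preimage in $\ZZ'$. So the new pair is strict.

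(b) Take a locally finite cover of $\ZZ$ by affines as in \eqref{eq:sandwich}. On $\Spf\sA$, write the given ideal as $(a_1,\dots,a_r)$ with $a_1$ a power of $\varpi$. The elements $\varpi a_i$ lie in $\sB$ and generate an admissible ideal there. Let $\JJ$ be the product that Lemma \ref{lem:ideals} produces from these ideals. Each of them becomes invertible on the corresponding open of $\XX'$, and therefore so does the given ideal.
\end{proof}

We call $(\XX',Y')$ a \emph{blow-up of the pair}. By the universal property, $\XX'$ is the fiber product $\XX\times_\ZZ\ZZ'$ in our category of torsion-free formal schemes. So a composite of blow-ups of quasi-compact pairs is again a blow-up.

The next proposition shows that a pushout behaves, relative to $\XX$, as if it were of finite type.

\begin{prop}\label{prop:key}
Let $(\XX_1,Y_1)$ and $(\XX_2,Y_2)$ be pairs with generic fibers $X_i\to Z_i$, where $Y_2$ is locally of finite type over $\fS_s$. Let $\varphi\colon Z_1\to Z_2$ be an $S$-morphism that extends a formal morphism $X_1\to X_2$. Then $\varphi$ is induced by a morphism of pairs from a blow-up of $(\XX_1,Y_1)$ to $(\XX_2,Y_2)$.
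\end{prop}
\begin{proof}
Let $\ZZ_1$ and $\ZZ_2$ be the pushouts. By Lemma \ref{lem:blowpair}(b), there is an admissible ideal $\JJ$ on $\ZZ_1$ such that $X_1\to X_2$ is induced by a morphism $\Bl_{\JJ\Oh_{\XX_1}}\XX_1\to\XX_2$. We claim that $\varphi$ is formal.

Let $z\in Z_1$. Choose an affine open $\Spf\sB_2\subset\ZZ_2$ containing $\spm(\varphi(z))$, with preimage $\Spf\sA_2\subset\XX_2$. Choose a chart $\Spf\sB$ of $\Bl_\JJ\ZZ_1$ at $z$ whose generic fiber maps into $(\Spf\sB_2)_\eta$. By Lemma \ref{lem:blowpair}(a) this chart is the pushout of a pair, so it comes with a ring $\sA$ such that $\nn\sA\subset\sB\subset\sA$. By the choice of $\JJ$, there is a morphism $\Spf\sA\to\XX_2$. It lands in $\Spf\sA_2$, because this is true on generic fibers and $\spm$ is surjective. Therefore
\[
\varphi^*(\sR+\nn\sA_2)\subset\sR+\nn\sA\subset\sB .
\]
The ring $\sB_2$ is finitely generated over its subring $\sR+\nn\sA_2$. So the claim follows from Lemma \ref{lem:formal}.

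Thus $\varphi$ is induced by a morphism $\Bl_{\JJ'}\ZZ_1\to\ZZ_2$ for some $\JJ'$. Blow up the first pair along $\JJ\JJ'$. We obtain morphisms to $\XX_2$ and to $\ZZ_2$, and they are compatible by faithfulness. By Proposition \ref{prop:pushout}(c) they form a morphism of pairs.
\end{proof}

Two pairs with the same generic fiber are \emph{commensurable} if each receives a morphism, inducing the identity on generic fibers, from a blow-up of the other. For pairs of the form $(\XX,\XX_s)$ this is the earlier notion.

\begin{lemma}\label{lem:common}
Commensurable quasi-compact pairs $P_1$ and $P_2$ have a common blow-up.
\end{lemma}
\begin{proof}
Choose morphisms $\Bl_{\JJ_1}P_1\to P_2$ and $\Bl_{\JJ_2}P_2\to P_1$. Let $Q_1$ be the blow-up of $\Bl_{\JJ_1}P_1$ along the inverse image of $\JJ_2$, and define $Q_2$ symmetrically. Then $Q_i$ is a blow-up of $P_i$.

By the universal property, $Q_1$ maps to $\Bl_{\JJ_2}P_2$. The composite of this map with $\Bl_{\JJ_2}P_2\to P_1$ is the structure map of $Q_1$, by faithfulness. So $\JJ_1$ becomes invertible under it, and $Q_1$ maps to $Q_2$. Symmetrically $Q_2$ maps to $Q_1$. The two maps are mutually inverse, again by faithfulness.
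\end{proof}

\subsection{Gluing}
Let $X\to Z$ be a vertical extension over $S$. By a \emph{pair over} an open $N\subset Z$ we mean a pair with generic fiber $N\cap X\to N$. By (C2) and Lemma \ref{lem:blowpair}(a), after a blow-up such a pair can be restricted to any quasi-compact open of $N$. The restriction is well defined up to commensurability.

\begin{lemma}\label{lem:chain}
Let $(Z_n)$ be a chain cover of $Z$, and let $P_n$ be a pair over $Z_n$. Suppose that for every $n$ the restrictions of $P_n$ and $P_{n+1}$ to $W_n=Z_n\cap Z_{n+1}$ are commensurable. Then suitable blow-ups of the $P_n$ glue to a pair over $Z$.
\end{lemma}
\begin{proof}
Put $W_{-1}=\emptyset$. After blowing up $P_n$, we may assume that $W_{n-1}$ and $W_n$ are generic fibers of opens in its pushout. These two opens are disjoint. For each $n$, choose a common blow-up of the two restrictions to $W_n$, by Lemma \ref{lem:common}. This prescribes an admissible ideal on the disjoint union of the two opens in $P_n$. Extend it to $P_n$ by Lemma \ref{lem:ideals}, and blow it up. The resulting pairs agree over the $W_n$. There are no triple intersections, so they glue.
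\end{proof}

\begin{cor}\label{cor:glue}
Suppose that $Z$ is quasi-paracompact. Let $\CC$ be a class of pairs over quasi-compact opens of $Z$ such that
\begin{enumerate}[(i)]
\item $\CC$ is stable under blow-ups, restriction to quasi-compact opens and finite gluing;
\item the opens over which $\CC$ has a member cover $Z$;
\item any two members over the same open are commensurable.
\end{enumerate}
Then there is a pair over $Z$ all of whose quasi-compact opens belong to $\CC$.
\end{cor}
\begin{proof}
By (i), the opens in (ii) form a basis. Two quasi-compact opens form a chain cover of their union, so this basis is stable under finite unions by Lemma \ref{lem:chain}. Now apply Lemma \ref{lem:top}(b), and Lemma \ref{lem:chain} once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) The second assertion is Proposition \ref{prop:generic}. For the first, we apply Corollary \ref{cor:glue} to the vertical extension $X\to\bbar X$ of Proposition \ref{prop:exist}. Let $\CC$ consist of the pairs $(\UU,Y)$ over quasi-compact opens $N\subset\bbar X$ such that $Y$ is of finite type over $\fS_s$ and $\UU$ is commensurable with $\XX_0|_{N\cap X}$. Condition (i) follows from Lemma \ref{lem:blowpair}(a). Condition (iii) follows from Proposition \ref{prop:key}.

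For (ii), take an affine open $\UU=\Spf\sA\subset\XX_0$ over $\Spf\sR$, with generic fiber $U$. Let $Y$ be the schematic image of $\UU_s$ in $\Spec(\sR/\nn)$. By Proposition \ref{prop:generic} over the base $\Spf\sR$, the pair $(\UU,Y)$ has generic fiber $U\to\bbar U$. By the last part of Proposition \ref{prop:exist}, the restrictions of such pairs cover $\bbar X$.

We obtain a pair $(\XX,Y)$ over $\bbar X$, with $Y$ locally of finite type and $\XX$ commensurable with $\XX_0$. It is a compactified formal scheme by Proposition \ref{prop:generic}.

(b) By Lemma \ref{lem:blowpair}(a), $\MM(\bbar X)$ is stable under blow-ups. Proposition \ref{prop:key}, applied to the identity of $\bbar X$, shows that every object is dominated by a blow-up of any other object. The last assertion now follows from Lemma \ref{lem:common}.

(c) A morphism in $\MM(\bbar X)$ induces the identity on $\bbar X$, so by faithfulness there are no distinct parallel arrows. The blow-ups of one object form a cofiltering system, which is cofinal by (b). Its limit is $(\bbar X,\Oh^+_{\bbar X})$ by (a) and Proposition \ref{prop:limit}.

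(d) Models locally of finite type are commensurable by Lemma \ref{lem:formal}. By Corollary \ref{cor:glue} with $Z=X$, it is enough to construct them locally. By (C1) we may assume that $X=\Spa(A,A^+)$ lies over the generic fiber $\Spa(R,R^+)$ of a chart $\Spf\sR'$ of $\fS$, and that there is an open surjection $R\langle T_1,\dots,T_r\rangle\to A$ for which $A^+$ is the integral closure of the image of $R^+\langle T_1,\dots,T_r\rangle$. The image of $\sR'\langle T_1,\dots,T_r\rangle$ is a ring of definition with integral closure $A^+$. Its formal spectrum is a model of finite type.

Finally, let $\XX_0$ be locally of finite type. Repeat the proof of (a) with the strict members of $\CC$. For (ii), take $Y$ to be the schematic closure of $\UU_s\subset\mathbf A^r_{\sR/\nn}$ in $\mathbf P^r_{\sR/\nn}$. This produces a strict object of $\MM(\bbar X)$. Its blow-ups are strict, and they are cofinal by (b).
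\end{proof}

\subsection{Existence of models}
We now prove Theorem \ref{thm:models}. For $m\ge1$, let $\WW^{(m)}$ be the closed subscheme of $\WW$ defined by $\II^m$. In this subsection we form pushouts along morphisms $\WW^{(m)}\to Y$. In other words, we use Appendix \ref{app} with both $\II$ and $\nn$ replaced by $\II^m$.

Suppose that $\WW^{(m)}\to Y$ is integral and schematically dominant. Then $\sA$ is integral over $\sB$ in \eqref{eq:sandwich}. So $\WW_Y$ is another model of $\WW_\eta$, with a smaller structure sheaf.

\begin{definition}
A quasi-compact formal scheme is \emph{thin} if it is covered by affines $\Spf\sA$ over $\Spf\sR$ such that $\sA/\varpi$ is integral over a finitely generated $\sR$-subalgebra.
\end{definition}

This is Hamacher's condition of finite expansion \cite{Ha}, imposed modulo $\varpi$. It then holds modulo every $\varpi^m$. It passes to principal opens and to the rings $\sA\langle J/g\rangle$. So thinness is preserved by blow-ups, restriction and finite gluing.

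We shall use Noetherian approximation in the following form. Let $\WW\to\TT$ be a morphism with $\WW$ quasi-compact. Then $\WW^{(m)}$ is a cofiltered limit, with affine transition maps, of qcqs schemes $T_\alpha$ of finite presentation over $\TT^{(m)}$ \cite[Tag 09MV]{Stacks}. In any cofiltered limit of qcqs schemes with affine transition maps, the following descend to a finite level: quasi-compact opens and inclusions between them, affineness of such opens, and morphisms to schemes of finite presentation \cite[Tags 01Z4, 01Z6, 01ZC]{Stacks}. In particular, if $\WW$ is thin, then $\WW^{(m)}\to T_\alpha$ is integral for large $\alpha$. To see this, descend a finite affine cover as in the definition, together with generators of the subalgebras.

\begin{lemma}\label{lem:shrink}
Let $\WW$ and $\VV$ be models of a quasi-compact space $W$, with $\WW$ thin. Suppose that both map to a formal scheme $\TT$ and induce the same morphism $W\to\TT_\eta$. Then for some $m$ we can write $\WW^{(m)}=\varprojlim Y_\alpha$, a cofiltered limit of qcqs $\TT^{(m)}$-schemes with affine transition maps, such that every $\WW^{(m)}\to Y_\alpha$ is integral and schematically dominant, and $\VV\succeq\WW_{Y_\alpha}$.
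\end{lemma}
\begin{proof}
Cover $\WW$ by finitely many affines $\Spf\sA_k$, each mapping to an affine open $\Spf\sQ_k\subset\TT$. Choose finitely many charts $\Spf\sC_l$ of $\VV$ whose generic fibers cover $W$, with $(\Spf\sC_l)_\eta\subset(\Spf\sA_{k(l)})_\eta$. Then $\Spf\sC_l$ maps into $\Spf\sQ_{k(l)}$. The image of $\sA_{k(l)}$ in $\sC_l[1/\varpi]$ is bounded. So there is an $m$ such that, for every $l$, the subring $\sQ_{k(l)}+\varpi^m\sA_{k(l)}$ of $\sA_{k(l)}$ maps into $\sC_l$.

Approximate $\WW^{(m)}$ over $\TT^{(m)}$ as above, and let $Y_\alpha$ be its schematic image in $T_\alpha$. These schemes have the same limit. We keep only those $\alpha$ that are so large that $\WW^{(m)}\to Y_\alpha$ is integral, and that the cover $(\Spf\sA_k)$ comes from a cover of $Y_\alpha$ by affines lying over the $\Spf\sQ_k$. Then $\WW_{Y_\alpha}$ is covered by affines $\Spf\sB_k$, with $\sB_k$ finitely generated over $\sQ_k+\varpi^m\sA_k$. Lemma \ref{lem:formal} gives $\VV\succeq\WW_{Y_\alpha}$.
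\end{proof}

The reason for shrinking models is that a shrinking can be extended from an open subset.

\begin{lemma}\label{lem:extshrink}
Let $\UU$ be a thin model of $U$, and let $W\subset U$ be a quasi-compact open. Let $\VV$ be a model of $W$ with $\UU|_W\succeq\VV$. Then $U$ has a thin model whose restriction to $W$ is commensurable with $\VV$.
\end{lemma}
\begin{proof}
After blowing up $\UU$, we may assume that $W$ is the generic fiber of an open $\WW\subset\UU$, and that there is a morphism of models $\WW\to\VV$. Apply Lemma \ref{lem:shrink} with $\TT=\VV$ to obtain $m$ and $(Y_\alpha)$. Each $\WW_{Y_\alpha}$ maps to $\VV$ by Proposition \ref{prop:pushout}(b), and $\VV\succeq\WW_{Y_\alpha}$. So each $\WW_{Y_\alpha}$ is commensurable with $\VV$.

Now approximate $\UU^{(m)}$ over $\fS^{(m)}$. We find an integral morphism $\pi\colon\UU^{(m)}\to T$, with $T$ qcqs and of finite presentation over $\fS^{(m)}$, such that $\WW^{(m)}=\pi^{-1}(T')$ for a quasi-compact open $T'\subset T$. For large $\alpha$, the morphism $\WW^{(m)}\to T'$ factors through an affine morphism $Y_\alpha\to T'$. Fix such an $\alpha$. By schematic dominance, $Y_\alpha$ is the relative spectrum of a quasi-coherent subalgebra $\mathcal B$ of $\mathcal A|_{T'}$, where $\mathcal A=\pi_*\Oh_{\UU^{(m)}}$.

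Let $\mathcal B'\subset\mathcal A$ be the subalgebra of sections whose restriction to $T'$ lies in $\mathcal B$. It is quasi-coherent, because it is the kernel of the map from $\mathcal A$ to the direct image of $\mathcal A|_{T'}/\mathcal B$. Put $Y=\Spec_T\mathcal B'$. The morphism $\UU^{(m)}\to Y$ is integral and schematically dominant, so $\UU_Y$ is a model of $U$. It is thin, because $Y$ is integral over $T$ and has the same reduction as $\UU_Y$. Its part over $T'$ is $\WW_{Y_\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:models}]
Let $Z$ be quasi-paracompact and locally $^+$finite over $S$. We first show that $Z$ locally has thin models. Let $(D,D^+)$, $(R,R^+)$ and $E$ be as in the definition. By (C1) we may assume that $\Spa(R,R^+)$ is the generic fiber of a chart $\Spf\sR'$ of $\fS$. The subring $\sR'[E]\subset D$ is bounded, so it lies in a ring of definition $D_0$. Then $\sR'[E]+\varpi D_0$ is a ring of definition. Its integral closure contains the image of $R^+$, as well as $E$ and $D^{\circ\circ}$, and so equals $D^+$. Its formal spectrum is thin, because $\varpi D_0$ consists of topologically nilpotent elements.

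Thus the class of thin models satisfies conditions (i) and (ii) of Corollary \ref{cor:glue}. The proof of that corollary uses condition (iii) only to verify the hypothesis of Lemma \ref{lem:chain}. It therefore suffices to prove the following. Given a chain cover $(Z_n)$ of an open subspace of $Z$, with thin models $\ZZ_n$, there are thin models $\ZZ_n'$ of the $Z_n$ that are commensurable on the overlaps $W_n=Z_n\cap Z_{n+1}$.

Apply Lemma \ref{lem:shrink} with $\TT=\fS$ to $\ZZ_n|_{W_n}$ and $\ZZ_{n+1}|_{W_n}$. It gives a model $\VV_n$ of $W_n$ with
\[
\ZZ_n|_{W_n}\succeq\VV_n\quad\text{and}\quad\ZZ_{n+1}|_{W_n}\succeq\VV_n .
\]
Now apply Lemma \ref{lem:extshrink} to $\ZZ_n$, the open $W_{n-1}\sqcup W_n$ and its model $\VV_{n-1}\sqcup\VV_n$, where $W_{-1}=\emptyset$. This yields the required $\ZZ'_n$, and proves the first assertion.

Part (a) follows at once. For (b), the space $\bbar X$ is quasi-paracompact and partially proper by Proposition \ref{prop:exist}. So it has a model, and it is its own universal compactification. Apply Theorem \ref{thm:main} to $\bbar X$.
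\end{proof}

\subsection{Closing remarks}
Over a field, the assumptions on $X$ cannot be weakened.

\begin{prop}\label{prop:sharp}
Let $\fS=\Spf\Oh_K$ and $\nn=\mathfrak m_K$. Suppose that an adic space $X$ has a model $\XX$ with a compactification $Y$ of $\XX_s$, where neither $\XX$ nor $Y$ is assumed quasi-paracompact. Then $X$ is quasi-paracompact and separated. In particular, a rigid space has a compactified formal model if and only if it is quasi-paracompact and separated.
\end{prop}
\begin{proof}
Let $F$ be an irreducible component of $Y$, with its reduced structure. By unique lifting, every valuation ring of its function field that contains $\kappa$ has a unique center on $F$. This defines a continuous surjection from the quasi-compact Riemann--Zariski space of that field onto $F$. So $F$ is quasi-compact. The irreducible components form a locally finite cover, so $Y$ is quasi-paracompact by Lemma \ref{lem:top}(a).

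The maps $X\to\XX\to Y$ are quasi-compact, so $\XX$ and $X$ are quasi-paracompact too. By Proposition \ref{prop:generic}, $X$ has a partially proper vertical extension. Vertical extensions are monomorphisms, so $X$ is separated. The converse for rigid spaces is Theorem \ref{thm:main}(a) and (d).
\end{proof}

We add three comments on the scope of the results.
\begin{enumerate}
\item Some assumption on the base is unavoidable: for $X=S$ we have $\bbar X=S$, so the conclusion requires $S$ to have a formal model.
\item If $X$ is not locally $^+$finite, we do not claim that $X$ itself has a model. This is why Theorem \ref{thm:models}(b) uses models of $\bbar X$.
\item We do not address the expectation in \cite[\S3.5]{Ko} that log smooth pairs suffice when $X$ is smooth. By Theorem \ref{thm:main}(b), this becomes a question about dominating the blow-ups of one pair by log smooth pairs.
\end{enumerate}

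\subsection{Relation to Raynaud's equivalence}\label{ss:raynaud}
Ayoub--Gallauer--Vezzani \cite[Corollary 1.2.7]{AGV} embed uniform adic spaces in the category of rigid spaces of Fujiwara and Kato. Dine \cite{Di1} proves analogues of Raynaud's equivalence for qcqs spaces that are uniform or of finite type. Strict pairs give an equivalence for Huber's spaces of $^+$weakly finite type, which need not be uniform or separated. Both members of a strict pair below are of finite type.

\begin{cor}\label{cor:raynaud}
Let $\fS=\Spf\Oh_K$ and $\nn=\mathfrak m_K$. The functor $(\XX,Y)\mapsto(\XX_Y)_\eta$ induces an equivalence between
\begin{enumerate}[(a)]
\item the category of strict pairs with $Y$ of finite type over $\kappa$, localized at blow-ups, and
\item the category of qcqs adic spaces of $^+$weakly finite type over $\Spa(K,\Oh_K)$.
\end{enumerate}
The proper spaces correspond to the pairs with $Y$ proper.
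\end{cor}
\begin{proof}
A space $Z$ as in (b) is covered by affinoids $\Spa(D,D^+)$ with $D$ an affinoid $K$-algebra. The open subsets $\Spa(D,D^\circ)$ are compatible with rational localization. So they glue to a rigid space $Z^\circ$, and $Z^\circ\to Z$ is a vertical extension. Homomorphisms of affinoid algebras preserve power-bounded elements, so $Z^\circ$ is functorial in $Z$. For a pair as in (a), \eqref{eq:sandwich} shows that $Z=(\XX_Y)_\eta$ belongs to (b) and that $Z^\circ=\XX_\eta$.

Blow-ups of these pairs are stable under composition and under pulling back the ideal. Together with faithfulness, this shows that they admit a calculus of right fractions, and that the induced functor is faithful. It is full by Proposition \ref{prop:key}, since morphisms between generic fibers of models of finite type are formal.

For essential surjectivity, apply Corollary \ref{cor:glue} to $Z^\circ\to Z$ and the class of pairs as in (a). Conditions (i) and (iii) follow from Lemma \ref{lem:blowpair} and Proposition \ref{prop:key}. For (ii), note that $Z$ is locally a rational subset of $\bbar U$, where $U=\Spa(D,D^\circ)$. The extension $U\to\bbar U$ is the generic fiber of a strict pair by Theorem \ref{thm:main}(d). The last assertion is Proposition \ref{prop:generic}.
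\end{proof}

\subsection{Relation to other constructions of compactifications}\label{ss:other}
Huber's existence theorem has been extended in several directions. Scholze \cite[\S18]{Sch} compactifies separated maps of v-sheaves. Solodov \cite{So} treats morphisms locally of $^+$weakly finite type between spaces that need not be Noetherian or analytic, and his construction is developed further in \cite[\S4]{AHLS}. Dine \cite[\S4.4]{Di2} treats locally affinoid morphisms. Proposition \ref{prop:exist} is a variant of these results, proved by Huber's method. The contribution of the present article is the description of $\bbar X$ by formal models.

Unlike \cite{Ko}, we have not used Nagata's theorem. It does give a shortcut when $\fS$ is quasi-compact and $\XX\to\fS$ is separated and of finite type. In that case it provides a compactification $Y$ of $\XX_s$ for the given model, and Proposition \ref{prop:generic} constructs $\bbar X$ in one step, as the generic fiber of $\XX_Y$.

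\appendix
\section{Pushouts along affine morphisms}\label{app}

Parts (a) and (b) below are essentially \cite[Proposition A.0.1 and Remark A.0.2]{Ko}. We include a proof in our setting.

\begin{prop}\label{prop:pushout}
Let $(\XX,Y)$ be a pair.
\begin{enumerate}[(a)]
\item $\XX_Y$ is a formal scheme in the sense of \S\ref{ss:notation}, and $\XX\to\XX_Y$ has the local form \eqref{eq:sandwich}.
\item Morphisms $\XX\to\TT$ and $Y\to\TT$ that agree on $\XX_s$ come from a unique morphism $\XX_Y\to\TT$.
\item Conversely, let $\XX'\to\ZZ$ be a morphism of formal schemes which, over the members of an affine cover of $\ZZ$, has the form $\Spf\sA\to\Spf\sB$ with $\nn\sA\subset\sB\subset\sA$. Then $\ZZ=\XX'_{Y'}$, where $Y'$ is the schematic image of $\XX'_s\to\ZZ_s$. Morphisms of pairs $(\XX',Y')\to(\XX,Y)$ are the same as compatible morphisms $\XX'\to\XX$ and $\XX'_{Y'}\to\XX_Y$.
\end{enumerate}
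\end{prop}
\begin{proof}
(a) Let $\Spec B_0\subset Y$ be an affine open over $\Spf\sR$. Its preimage in $\XX_s$ is affine. Thickenings of affine schemes are affine \cite[Tag 06AD]{Stacks}, so its preimage in $\XX$ is an affine $\Spf\sA$. The sections of $\Oh_{\XX_Y}$ over $\Spec B_0$ form the preimage $\sB\subset\sA$ of $B_0\subset\sA/\nn\sA$.

We have $\varpi^{n+1}\sA\subset\varpi^n\sB\subset\varpi^n\sA$. So $\sB$ is a $\varpi$-adically complete torsion-free $\sR$-algebra, with the same Tate ring as $\sA$. Its ideal $\nn\sA$ is open and consists of topologically nilpotent elements, so $|\Spf\sB|=|\Spec B_0|$.

For $b\in\sB$, exactness of localization shows that $\sB[1/b]$ is the preimage of $B_0[1/b]$ in $\sA[1/b]$. This subring contains $\varpi\sA[1/b]$. Hence its completion is the preimage of $B_0[1/b]$ in $\sA\langle1/b\rangle$. Thus the structure sheaves of $\XX_Y$ and $\Spf\sB$ agree on principal opens.

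(b) On topological spaces the morphism must be $Y\to\TT$. On sheaves it is given by the universal property of the fiber product.

(c) The kernel of $\sB\to\sA/\nn\sA$ is $\nn\sA$. So $Y'$ is locally $\Spec(\sB/\nn\sA)$, and the first assertion follows from the description in (a). The second follows from (b) and the functoriality of schematic images.
\end{proof}

\end{document}
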